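\documentclass[10pt]{article}
\usepackage{amsmath}

\begin{document}
\title{On the lowest orientational relief of a molecule\\
in the planar model of fullerite C$_{60}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The model of charged threefold hexagons on a triangular lattice, which imitates a close-packed layer of fullerite, is studied analytically. Khalack and Loktev asked how low the interwell barrier of a molecule can be if its six neighbours are frozen in arbitrary orientations. Their random search gave a 200-fold reduction relative to the ordered lattice.

For the same parameters we prove that the barrier has no positive lower bound, even between exactly degenerate wells. Such wells exist at any separation $\delta\le30^\circ$, with a barrier of order $(1-\cos3\delta)^2$. The reduction exceeds 500 at $\delta=30^\circ$ and $2\times10^4$ at $\delta=10^\circ$. The full depth of the potential, in contrast, has a positive minimum, which we locate within a factor of 3.6.

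At a special value of the charge asymmetry, close to 0.18, one more harmonic can be cancelled. The entire orientational potential is then flattened by a factor above $10^5$.
\end{abstract}

\section{Introduction}

The molecules of solid C$_{60}$ stop reorienting near 90~K, because their potential wells are separated by barriers of about $3\times10^3$~K \cite{Yu}. Yet at helium temperatures the crystal shows a linear term in the specific heat \cite{Olson,Tewari} and a negative thermal expansion \cite{Aleks}. Both effects have been ascribed to orientational tunnelling, a mechanism proposed for fullerite in Ref.~\cite{IL}. It requires some molecules to have nearly degenerate wells and a much shallower potential than the rest.

Loktev, Pogorelov and Khalack \cite{LPK} suggested that such molecules sit in domain walls, where a more symmetric local field may allow almost free rotation. They tested this idea on charged hexagons placed on a square lattice. Khalack and Loktev \cite{KL} transferred the model to the triangular lattice and found barriers lowered up to fivefold in the cores of defects.

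Reference~\cite{KL} also posed the limiting problem: to find the least barrier of a molecule over all orientations of its six neighbours. About $10^6$ random trials produced a profile with three unequal wells, whose lowest barrier was 200 times below the regular one. The estimate of two orders of magnitude was later used to support the existence of tunnelling states at cluster boundaries in fullerite glasses \cite{poly}. We know of no lower figure for this model, and of no proved bound in either direction.

The purpose of the present paper is to treat the limiting problem without sampling. Two quantities have to be distinguished. One is the barrier $U$ between adjacent wells. The other is the full relief $\Omega$, the difference between the highest and the lowest value of the potential. We show that $U$ can be arbitrarily small [Eq.~(\ref{law})] and bound the minimum of $\Omega$ from both sides [Eq.~(\ref{two})]. We then find a charge asymmetry at which $\Omega$ can be made more than a hundred times smaller still [Eq.~(\ref{magic})]. The complete Coulomb interaction is retained. All numbers come from explicit series and can be checked with a calculator.

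\section{Model}

We use the model of Ref.~\cite{KL}, with the lattice spacing $d$ as the unit of length. A molecule has charges $+1$ at six vertices, on a circle of radius $a=0.3$. The midpoints of its sides, at radius $b=a\sqrt3/2$, carry the alternating charges $-(1\mp\alpha)$. If the rotation angle is $\phi$, a vertex points along $\phi$ and a smaller negative charge along $\phi+30^\circ$. Nearest neighbours interact through the Coulomb sum over their charges. Except in Sec.~\ref{free}, $\alpha=1/3$ as in Ref.~\cite{KL}. \emph{Numerical values of energies are given in units of $10^{-6}e^2/d$.}

For each molecule of a pair, measure the counterclockwise angle from the direction towards its partner to a smaller negative charge. Let $u$ and $x$ be three times these two angles. The pair energy is
\begin{equation}
W(u,x)=\sum_{k,l=-\infty}^{\infty}w_{kl}\,e^{i(ku+lx)},\qquad
w_{kl}=\sum_{r,s\in\{a,b\}}Q_k(r)Q_l(s)\,G_{3k,3l}(r,s).
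\label{W}
\end{equation}
The form factors of the two rings of charges are
\[
Q_k(a)=6\cos\frac{k\pi}{2},\qquad
Q_k(b)=\begin{cases}-6,&k\text{ even},\\ 6\alpha,&k\text{ odd},\end{cases}
\]
and $G_{mn}(r,s)$ is the coefficient of $e^{i(m\theta+n\theta')}$ in $|1-re^{i\theta}-se^{i\theta'}|^{-1}$. The $w_{kl}$ are real, and $w_{kl}=w_{lk}=w_{-k,-l}$.

Now surround a central molecule by neighbours $j=0,\dots,5$, lying in the directions $j\pi/3$ and frozen at angles $\phi_j$. We call such a configuration a cage, and put
\[
u=3\phi+\frac\pi2,\qquad x_j=3\phi_j+\frac\pi2-(j+1)\pi .
\]
The potential of the central molecule is $V(u)=\sum_jW(u-j\pi,x_j)=\sum_kv_ke^{iku}$, where
\begin{equation}
v_k=\sum_lw_{kl}P_l\quad(k\text{ even}),\qquad
v_k=\sum_lw_{kl}D_l\quad(k\text{ odd}),
\label{vk}
\end{equation}
\[
P_l=\sum_{j=0}^5e^{ilx_j},\qquad D_l=\sum_{j=0}^5(-1)^je^{ilx_j}.
\]
Note that $P_0=6$, $D_0=0$ and $|P_l|,|D_l|\le6$. The full relief is $\Omega=\max V-\min V$.

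\section{Harmonics of the pair potential}

Let $A_{mn}=(\frac12)_{m+n}/(m!\,n!)$, where $(\cdot)_n$ is the rising factorial. Multiplying the series $(1-z-z')^{-1/2}=\sum A_{mn}z^mz'^n$ by its complex conjugate gives, for $m,n\ge0$,
\begin{align*}
G_{mn}&=\sum_{i,j\ge0}A_{m+i,n+j}A_{ij}\,r^{m+2i}s^{n+2j},\\
G_{m,-n}&=\sum_{i,j\ge0}A_{m+i,j}A_{i,n+j}\,r^{m+2i}s^{n+2j}.
\end{align*}
All these coefficients are positive. Both sums are Appell series $F_4$, to which Bailey's formula \cite{Bailey} applies:
\[
F_4\bigl(\mu,\nu;\gamma,\gamma';X(1-Y),Y(1-X)\bigr)=F(\mu,\nu;\gamma;X)\,F(\mu,\nu;\gamma';Y)
\]
if $\gamma+\gamma'=\mu+\nu+1$. Here $F$ is the Gauss series. Taking the small solution of $X(1-Y)=r^2$, $Y(1-X)=s^2$, we get
\begin{align}
G_{mn}&=A_{mn}r^ms^n\,F(m+n+\tfrac12,\tfrac12;m+1;X)\,F(m+n+\tfrac12,\tfrac12;n+1;Y),\label{Gp}\\
G_{m,-n}&=A_{m0}A_{n0}r^ms^n\,F(m+\tfrac12,n+\tfrac12;m+1;X)\,F(m+\tfrac12,n+\tfrac12;n+1;Y).\label{Gm}
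\end{align}
One has $X=Y=0.1$ for $r=s=a$, and $X=Y=0.0727998$ for $r=s=b$. For $r=a$, $s=b$ the values are $X=0.0972735$, $Y=0.0747735$. The series therefore converge rapidly. For example,
\[
w_{22}=36A_{66}\,(1.21516\,a^{12}+2\cdot1.18025\,a^6b^6+1.14841\,b^{12}),\qquad A_{66}=148.9306 .
\]
The coefficients we need are collected in Table~\ref{tab}.

\begin{table}[h]
\centering\small
\begin{tabular}{c|rrrrrrr}
$k\backslash l$&0&1&2&3&4&5&6\\ \hline
1& &6288.7\\
2&$-1220.2$&$-3988.6$&6882.2\\
3& &15.95&$-57.54$&0.863\\
4&1.129&7.602&$-49.75$&1.217&2.655\\
5& &0.016&$-0.169$&0.006&0.020&0.000\\
6&$-0.0020$&$-0.0191$&0.3098&$-0.0165$&$-0.0728$&$-0.0010$&0.0065
\end{tabular}
\caption{\label{tab}Coefficients $w_{kl}=w_{lk}$ for $\alpha=1/3$. In addition, $w_{1,-1}=190.8$, $w_{2,-1}=w_{1,-2}=-32.45$ and $w_{2,-2}=6.34$. Each value is correct to one unit of its last digit. The $w_{k0}$ with odd $k$ do not enter Eq.~(\ref{vk}).}
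\end{table}

Since we look for almost complete cancellations, the remaining coefficients must be bounded. The following estimates hold for $0\le\alpha\le1/3$.

Consider first indices of opposite signs. Comparing the series term by term, we have $F(m+\frac12,n+\frac12;m+1;X)\le(1-X)^{-n-1/2}$. As $X,Y\le0.1$, Eq.~(\ref{Gm}) gives for $k,l\ge1$
\[
|w_{k,-l}|\le\frac{\gamma_k\gamma_l}{0.9}\,\frac{e^2}{d},\qquad
\gamma_k=A_{3k,0}\sum_r|Q_k(r)|\Bigl(\frac r{0.9}\Bigr)^{3k}.
\]
The numbers $\gamma_1,\dots,\gamma_4$ are less than $1.51\times10^{-2}$, $2.65\times10^{-3}$, $5.2\times10^{-6}$ and $2.2\times10^{-6}$. Both $\gamma_5$ and $\gamma_6$ are less than $2.4\times10^{-9}$.

Next consider the row sums $S_k=\sum_l|w_{kl}|$. The $m$th Fourier coefficient of $|z-re^{i\theta}|^{-1}$, where $|z|=\ell>r$, has the modulus
\[
A_{m0}r^m\ell^{-m-1}F(m+\tfrac12,\tfrac12;m+1;r^2/\ell^2)\le
L_m(r,\ell)\equiv\frac{A_{m0}(r/\ell)^m}{\sqrt{\ell^2-r^2}} .
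\]
The sum $\sum_lG_{m,3l}(r,s)$ is the mean of three such coefficients, taken at $z=1-s$ and $z=1-se^{\pm2\pi i/3}$. The last two points have $|z|>1$. Since $|Q_l|\le6$,
\[
S_k\le2\sum_{r,s}|Q_k(r)|\,\bigl[L_{3k}(r,1-s)+2L_{3k}(r,1)\bigr].
\]
The right side decreases at least by the factor $(7/3)^6>160$ when $k$ grows by two. It yields
\begin{equation}
S_7<0.0009,\qquad S_8<0.00412,\qquad \sum_{k\ge7}S_k<0.0051 .
\label{tail}
\end{equation}
We shall use these bounds through $|v_k|\le6S_k$. By the symmetry of $w_{kl}$, the last of them also bounds $\sum_{|l|\ge7}|w_{kl}|$ for any $k\ge1$.

Let $\rho_k$ be the sum of $|w_{kl}|$ over the terms of Eq.~(\ref{vk}) not covered by Table~\ref{tab}. Combining the two estimates, we obtain
\begin{equation}
\rho_1<0.13,\quad\rho_2<0.027,\quad\rho_3<0.11,\quad\rho_4<0.049,\quad\rho_6<0.0052 .
\label{rho}
\end{equation}

\section{Regular ordering}

To fix a scale of comparison, take the three-sublattice state of Ref.~\cite{KL}, with the angles $72.37^\circ$, $25.24^\circ$ and $10.88^\circ$. Equation~(\ref{vk}) gives for the three sublattices
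\[
(|v_1|,|v_2|)\approx(2.86,\,3.57)\times10^4,\quad(0.15,\,3.98)\times10^4,\quad(2.63,\,4.87)\times10^4 .
\]
The other harmonics are at least a hundred times smaller than $|v_2|$. Each profile has two wells, and the deeper one lies within $0.2^\circ$ of the quoted angle. The wells of the second sublattice are almost degenerate, in agreement with Ref.~\cite{KL}.

The full reliefs are about $2.2\times10^5$, $1.6\times10^5$ and $2.7\times10^5$. The lowest barrier is the one for escape from the upper well of the first sublattice,
\[
U_0\approx7.9\times10^4 .
\]
On this scale the record of Ref.~\cite{KL} is $U_0/200\approx400$. Counting barriers from the main wells would raise $U_0$ to $1.06\times10^5$, so our choice is the less favourable one for what follows. The value of $U_0$ serves only for comparison and is not used in the proofs.

\section{Centrosymmetric neighbourhood configurations}\label{sym}

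If $x_{j+3}=x_j$, all $D_l$ vanish, and so do all odd harmonics of $V$. The potential then has the exact period $60^\circ$ in $\phi$. This is the familiar behaviour of a threefold rotor in a twofold environment. Among such cages we choose the family
\begin{equation}
(x_0,\dots,x_5)=(\pi,\,x,\,-x,\,\pi,\,x,\,-x),\qquad c=\cos x .
\label{cage}
\end{equation}
Here $P_l=2p_l$, where $p_l=2T_l(c)+(-1)^l$ and $T_l$ is the Chebyshev polynomial. All $v_k$ are real.

Introduce $t=3\alpha$, equal to 1 for the present. For even $k$, the $w_{kl}$ with odd $l$ are proportional to $t$, and the others do not depend on it. Table~\ref{tab} then gives
\begin{align}
\tfrac12v_2&=-3660.6+6888.54p_2-49.75p_4+0.31p_6\nonumber\\
&\qquad-t\,(4021.05p_1+57.54p_3+0.169p_5),\label{v2}\\
\tfrac12v_4&=3.387-49.75p_2+2.655p_4-0.0728p_6\nonumber\\
&\qquad+t\,(7.602p_1+1.217p_3+0.020p_5),\label{v4}\\
\tfrac12v_6&=-0.0060+0.3098p_2-0.0728p_4+0.0065p_6\nonumber\\
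&\qquad-t\,(0.0191p_1+0.0165p_3+0.0010p_5).\label{v6}
\end{align}
By Eq.~(\ref{rho}), and allowing for rounding, the errors in $v_2$, $v_4$ and $v_6$ are less than 3, 0.4 and 0.036, respectively, for $0\le t\le1$.

Table~\ref{tabp} lists the $p_l$ at the ends of two short intervals of $c$. None of $T_1,\dots,T_6$ has an extremum in either interval. Hence each term of Eqs.~(\ref{v2})--(\ref{v6}) can be bounded by its end values.

\begin{table}[h]
\centering\small
\begin{tabular}{c|rrrrrr}
$c$&$p_1$&$p_2$&$p_3$&$p_4$&$p_5$&$p_6$\\ \hline
$-0.365$&$-1.730$&$-0.46710$&0.8010&1.1524&$-2.912$&2.244\\
$-0.370$&$-1.740$&$-0.45240$&0.8148&1.1095&$-2.896$&2.293\\ \hline
$-0.478$&$-1.956$&$-0.08606$&0.9943&0.1795&$-2.210$&2.977\\
$-0.483$&$-1.966$&$-0.06684$&0.9966&0.1382&$-2.164$&2.986
\end{tabular}
\caption{\label{tabp}Values of $p_l$ for the cages (\ref{cage}).}
\end{table}

For $t=1$ and $-0.370\le c\le-0.365$ we find
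\begin{equation}
v_2(-0.365)<-45,\quad v_2(-0.370)>234,\quad 32.3<v_4<35.1,\quad|v_6|<0.44 .
\label{box}
\end{equation}
Thus $v_2$ vanishes at some $c\approx-0.366$, which corresponds to
\[
(\phi_0,\dots,\phi_5)\approx(90^\circ,\ 7.2^\circ,\ -7.2^\circ,\ 30^\circ,\ 67.2^\circ,\ -67.2^\circ).
\]
In this cage $v_1=v_2=v_3=0$ exactly, and
\begin{equation}
\Omega\le4\sum_{k\ge4}|v_k|<4\,(35.1+0.44+0.03)<143 .
\label{upper}
\end{equation}
The \emph{entire} potential fits into about one third of the lowest single barrier reported in Ref.~\cite{KL}.

Much lower barriers occur nearby. In the variable $y=\cos2u$ the potential is
\[
V=\Phi(y)=v_0+2\sum_{n\ge1}v_{2n}T_n(y).
\]
On $[-1,1]$ one has $|T_n'|\le n^2$ and $|T_n''|\le n^2(n^2-1)/3$. Equations~(\ref{tail}) and (\ref{box}) therefore give
\begin{equation}
|\Phi'(y)-2v_2-8v_4y|<9,\qquad|\Phi''(y)-8v_4|<21.2+4.1 .
\label{der}
\end{equation}
In particular, $232<\Phi''<308$, so $\Phi$ is strictly convex.

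Fix any $\delta$ with $0<\delta\le30^\circ$, and set $y_0=-\cos3\delta$. By Eqs.~(\ref{box}) and (\ref{der}),
\[
\Phi'(y_0)<-90+9\ \text{ at }c=-0.365,\qquad
\Phi'(y_0)>468-281-9\ \text{ at }c=-0.370 .
\]
Hence $\Phi'(y_0)=0$ for some intermediate $c$, and $y_0$ is then the only minimum of $\Phi$. The wells of $V$ lie exactly at $\phi=\pm\delta/2$ and $60^\circ\pm\delta/2$. They are all global minima of equal depth.

The barrier between the wells at $\pm\delta/2$ is $U=\Phi(-1)-\Phi(y_0)$. Taylor's formula gives our first result:
\begin{equation}
116\,(1-\cos3\delta)^2<U<154\,(1-\cos3\delta)^2 .
\label{law}
\end{equation}
For $\delta=30^\circ$, $20^\circ$, $10^\circ$ and $5^\circ$, the ratio $U_0/U$ exceeds $500$, $2\times10^3$, $2\times10^4$ and $4\times10^5$, respectively. The infimum sought in Ref.~\cite{KL} is therefore zero, even if exact degeneracy is required. All these profiles are shallow as a whole, since $\Omega=\Phi(1)-\Phi(y_0)<616$.

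\section{Arbitrary neighbourhood configuration}

Six adjustable angles might seem sufficient to cancel a further harmonic and reduce $\Omega$ far below the bound (\ref{upper}). We now show that no cage, symmetric or not, has $\Omega\le40$. Suppose that one does.

Integrating $V-(\max V+\min V)/2$ against a cosine gives $|v_k|\le\Omega/\pi$. Hence $|v_1|,|v_2|<13$. For $k=3,4$ we need a sharper estimate. The mean of $V(u)-V(u+\pi/k)$ over shifts of $u$ by multiples of $2\pi/k$ is $2\sum_{n\ \mathrm{odd}}v_{nk}e^{inku}$. It cannot exceed $\Omega$, so
\[
4|v_k|\le\Omega+4\sum_{n=3,5,\dots}|v_{nk}| .
\]
With Eq.~(\ref{tail}), this yields $|v_3|,|v_4|<10.04$.

Consider the odd harmonics first. In Eq.~(\ref{vk}) for $k=1$ and $k=3$, bound every $|D_l|$ with $|l|\ge3$ by 6. Table~\ref{tab} and Eq.~(\ref{rho}) give
\[
|D_1|\le0.66|D_2|+0.026,\qquad57.53|D_2|\le15.96|D_1|+23.4 .
\]
Therefore
\begin{equation}
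|D_1|<0.37,\qquad|D_2|<0.51 .
\label{D}
\end{equation}

The even harmonics are
\begin{align*}
v_2&=-7321.2-3988.6P_1+6882.2P_2-32.45\bar P_1+6.34\bar P_2\\
&\qquad-57.54P_3-49.75P_4+\epsilon_2,\\
v_4&=6.774+7.602P_1-49.75P_2+1.217P_3+2.655P_4+\epsilon_4 ,
\end{align*}
where $|\epsilon_2|<6$ and $|\epsilon_4|<0.95$, rounding included. The term in $P_2$ drops out of the combination $v_4+(49.75/6882.2)\,v_2$, which begins with $-46.149-21.231P_1$. Putting $R=|P_1/2+1.087|$, we obtain
\[
42.46R\le11.15+0.235|P_1|+0.046|P_2|+0.802|P_3|+2.296|P_4| .
\]
Insert here $|P_1|\le2R+2.174$ and $|P_2|,|P_3|\le6$. Then solve the equation for $v_2$ with respect to $P_2$, using the same bounds on $P_1$ and $P_3$. The results are
\begin{equation}
\begin{split}
R&\le0.399+0.0547|P_4|,\\
|P_2|&\le0.26+1.17R+0.0073|P_4|\le0.727+0.0713|P_4| .
\end{split}
\label{RP}
\end{equation}

It remains to use the fact that the even and the odd neighbours form two triples. For three numbers $\zeta_1,\zeta_2,\zeta_3$ of unit modulus, let $z=\sum\zeta_i$, $q=\sum\zeta_i^2$ and $\omega=\zeta_1\zeta_2\zeta_3$. Since $\sum_{i<j}\zeta_i\zeta_j=\omega\bar z$, we have $q=z^2-2\omega\bar z$. The same identity applied to the squares reads $\sum\zeta_i^4=q^2-2\omega^2\bar q$. Thus
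\begin{equation}
(|z|-1)^2\ge1-|q|,\qquad\Bigl|\sum\zeta_i^4\Bigr|\le|q|^2+2|q| .
\label{triple}
\end{equation}
For our two triples of numbers $e^{ix_j}$,
\[
z_\pm=\tfrac12(P_1\pm D_1),\qquad q_\pm=\tfrac12(P_2\pm D_2).
\]
Let $\sigma^2=|P_2|^2+|D_2|^2$. Then $|q_+|^2+|q_-|^2=\sigma^2/2$ and $|q_+|+|q_-|\le\sigma$. The second inequality (\ref{triple}) gives
\begin{equation}
|P_4|\le\sigma^2/2+2\sigma .
\label{P4}
\end{equation}
In the first one we use $\bigl||z_\pm|-1\bigr|\le|z_\pm+1.087|+0.087$ and average over the two triples. By Minkowski's inequality,
\begin{equation}
\Bigl(\sqrt{R^2+|D_1|^2/4}+0.087\Bigr)^2\ge1-\sigma/2 .
\label{obst}
\end{equation}

Starting from $|P_4|\le6$, Eqs.~(\ref{D}), (\ref{RP}) and (\ref{P4}) give successively
\[
\sigma<1.263,\quad|P_4|<3.33,\quad\sigma<1.092,\quad|P_4|<2.78,\quad\sigma<1.058,\quad R<0.552 .
\]
The left side of Eq.~(\ref{obst}) is then below 0.45, while its right side is above 0.47. This contradiction proves the claim.

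Together with Eq.~(\ref{upper}), it gives our second result. The minimum of the full relief over all cages satisfies
\begin{equation}
40<\Omega_{\min}<143 .
\label{two}
\end{equation}
The best possible flattening of the shallowest regular profile is thus between about 1100 and 4000 times.

\section{Almost free rotation}\label{free}

The bound (\ref{two}) refers to $\alpha=1/3$. The charge asymmetry is a parameter of the model, and Eq.~(\ref{v4}) shows that it competes with the $\alpha$-independent part of $v_4$. Let us follow the cages (\ref{cage}) through the second interval of Table~\ref{tabp}, $-0.483\le c\le-0.478$.

The exact condition $v_2=0$ is linear in $t$. By Eq.~(\ref{v2}), the coefficient of $t$ in $v_2/2$ lies between 7806 and 7851, and the constant term lies between $-4264$ and $-4125$. The condition therefore defines a continuous function $t(c)$, with $0.52<t(c)<0.55$. At the ends of this curve, Eqs.~(\ref{v2}) and (\ref{v4}) give
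\begin{align*}
c&=-0.483:&t&=0.5258,&v_4&=-0.76,\\
c&=-0.478:&t&=0.5458,&v_4&=+0.90 .
\end{align*}
The error in $t$ is below $4\times10^{-4}$, so the total error in $v_4$ is below 0.42. Hence $v_4$ changes sign. At some point of the curve, $v_2$ and $v_4$ vanish together.

At this point $v_1=\dots=v_5=0$, and the angular dependence of $V$ starts with $\cos18\phi$. This harmonic is itself very small. Termwise bounds place the right side of Eq.~(\ref{v6}) between $-0.015$ and $-0.004$ along the whole curve. Thus $|v_6|<0.030+0.036$. By Eq.~(\ref{tail}), the higher even harmonics contribute $\sum_{k\ge8}|v_k|<0.025$. We arrive at the third result: there exist an asymmetry $\alpha_*$ and a cage for which
\begin{equation}
\Omega<0.37,\qquad 0.17<\alpha_*<0.19 .
\label{magic}
\end{equation}

This value should be compared with the ordered lattice at the same $\alpha$. Its ground state need not be known for that purpose. In a periodic lattice, drop the constant from the energy and separate the one-molecule terms
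\[
h(u)=12\sum_{k=2,4,\dots}w_{k0}\cos ku,\qquad|h|<14700,
\]
from the pair terms with $k,l\ne0$.

As a trial state, give every molecule $u=\pi/4$ or $5\pi/4$, independently and with equal probabilities. All odd harmonics, and with them $\alpha$, drop out of the mean energy. Per molecule this energy is $-6w_{22}$ plus terms totalling less than 90 in modulus. The ground-state energy per molecule is therefore $e_0<-41200$.

In a ground state, let $\langle\cdot\rangle$ denote the average over sites. Each pair term enters the potentials of two molecules, so
\[
\langle\Omega\rangle\ge\langle v_0-V\rangle=-2e_0+\langle h\rangle>6.7\times10^4 .
\]
Consequently, the cage of Eq.~(\ref{magic}) flattens the whole potential by a factor of more than $1.8\times10^5$ relative to the mean relief in the ordered lattice.

\section{Discussion}

The regular potential is made almost entirely of the harmonics $v_1$ and $v_2$. Their approximate cancellation leaves $v_3$ and $v_4$, which offers a natural explanation of the three- and four-well profiles seen in Ref.~\cite{KL}. Exact cancellation is hard to reach by sampling: in Eq.~(\ref{box}), turning four neighbours by $0.1^\circ$ changes $v_2$ by almost 300.

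For an order-of-magnitude estimate, identify $U_0$ with $3\times10^3$~K. Then $\Omega_{\min}$ lies between 1.5 and 5.5~K, while Eq.~(\ref{magic}) corresponds to about 14~mK or less. The rotational constant of C$_{60}$ is $B=\hbar^2/2I\approx4$~mK, so the first excitation of a free threefold rotor is $9B\approx36$~mK. At $\alpha_*$ the whole potential can thus be smaller than one rotational quantum.

A low barrier does not by itself give a large level splitting $\Delta$. The standard variational argument, with the trial function $(e^{3i\phi}-g)\psi_0$, gives
\[
\Delta\le\frac{9B}{1-|g|^2},\qquad g=\langle\psi_0|e^{3i\phi}|\psi_0\rangle ,
\]
where $\psi_0$ is the rotor ground state. In a centrosymmetric cage $g=0$ and $\Delta\le9B$. A splitting of 5.5~K, as estimated in Ref.~\cite{Tewari}, would require an angular spread of no more than about $1.5^\circ$. For rotation about one axis in a frozen cage, it cannot come from tunnelling between distant wells, however flat the potential is.

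Two questions remain open. We have not determined $\Omega_{\min}$ exactly, and the optimality of the cage of Sec.~\ref{sym} is not proved. Also, as in the seven-molecule problem of Ref.~\cite{KL}, the neighbours are held fixed. We do not claim that our cages arise in a relaxed defect of the planar lattice or in the three-dimensional crystal. Deciding this requires including the response of the neighbours to the rotation of the central molecule.

\small
\begin{thebibliography}{9}
\bibitem{Yu} R.C.~Yu, N.~Tea, M.B.~Salamon, D.~Lorents, and R.~Malhotra, \emph{Phys. Rev. Lett.} \textbf{68}, 2050 (1992).
\bibitem{Olson} J.R.~Olson, K.A.~Topp, and R.O.~Pohl, \emph{Science} \textbf{259}, 1145 (1993).
\bibitem{Tewari} S.P.~Tewari, P.~Silotia, and K.~Bera, \emph{Solid State Commun.} \textbf{107}, 129 (1998).
\bibitem{Aleks} A.N.~Aleksandrovskii \emph{et al.}, \emph{Low Temp. Phys.} \textbf{23}, 943 (1997).
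\bibitem{IL} M.A.~Ivanov and V.M.~Loktev, \emph{Low Temp. Phys.} \textbf{19}, 442 (1993).
\bibitem{LPK} V.M.~Loktev, Yu.G.~Pogorelov, and Ju.N.~Khalack, \emph{Low Temp. Phys.} \textbf{27}, 397 (2001); arXiv:cond-mat/0012231.
\bibitem{KL} J.M.~Khalack and V.M.~Loktev, \emph{On orientational relief of inter-molecular potential and the structure of domain walls in fullerite C$_{60}$}, arXiv:cond-mat/0302071 (2003).
\bibitem{poly} A.N.~Aleksandrovskii, A.S.~Bakai \emph{et al.}, \emph{On the polyamorphism of fullerite-based orientational glasses}, arXiv:cond-mat/0407791 (2004).
\bibitem{Bailey} W.N.~Bailey, \emph{Quart. J. Math. (Oxford)} \textbf{4}, 305 (1933); \emph{NIST Digital Library of Mathematical Functions}, Eq.~16.16.6.
\end{thebibliography}
\end{document}
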